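\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem*{nb}{N.B}
\def\R{\mathbb R}
\def\W{\mathcal W}
\def\re{\operatorname{Re}}
\def\norm#1{\Vert#1\Vert}
\def\val#1{\vert#1\vert}

\begin{document}
\title{On integrals over a square of the Wigner distribution of two Gaussians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $a\ge 3$, we write down a sum $u$ of two Gaussian functions whose
Wigner distribution has an integral $>\norm{u}_{L^{2}(\R)}^{2}$ on
$[0,a]\times[0,a]$. This gives a short proof, with an explicit counterexample,
of the theorem of B.~Delourme, T.~Duyckaerts and N.~Lerner that Flandrin's
conjecture is false. We use only the Fourier transform of a Gaussian and one
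integration by parts.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Flandrin's conjecture}
Let $u,v$ be in $L^{2}(\R^{n})$. Their Wigner distribution is the function on
$\R^{2n}$ defined by
\begin{equation}\label{wigner}
\W(u,v)(x,\xi)=\int e^{-2i\pi z\cdot\xi}\,
u\bigl(x+\frac z2\bigr)\,\bar v\bigl(x-\frac z2\bigr)\,dz.
\end{equation}
It is sesquilinear in $(u,v)$, and the change of variable $z\mapsto -z$ shows
that $\W(v,u)=\overline{\W(u,v)}$. For $u$ in the Schwartz class
$\mathscr S(\R^{n})$, the real function $\W(u,u)$ has total integral
$\norm{u}_{L^{2}}^{2}$, but it need not be non-negative. P.~Flandrin
conjectured in \cite{Fl} that one has nevertheless
\begin{equation}\label{flandrin}
\iint_{C}\W(u,u)(x,\xi)\,dx\,d\xi\le\norm{u}_{L^{2}}^{2}
\end{equation}
whenever $C$ is a bounded convex set.

\subsection{State of the art, main result}
Inequality \eqref{flandrin} holds for discs, by the work of Flandrin, and for
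Euclidean balls of $\R^{2n}$, by a theorem of E.~Lieb and Y.~Ostrover
\cite{LO}. For the quarter-plane $\R_{+}\times\R_{+}$, the computations of
R.F.~Werner \cite{We} and of J.G.~Wood and A.J.~Bracken \cite{WB} give a best
constant close to $1.00768$, instead of $1$.

B.~Delourme, T.~Duyckaerts and N.~Lerner proved in \cite[Theorem 1.2]{DDL} that
\eqref{flandrin} fails for some square $[0,a]^{2}$ and some
$u\in\mathscr S(\R)$. They discretize the Weyl quantization of the
quarter-plane, compute the largest eigenvalue of a $141\times141$ matrix, and
control the rounding errors. Lerner later gave a proof without a computer in
\cite[Chapter 5]{Le}, the only such proof that we know of. Following \cite{WB},
he reduces the same operator by a Mellin transformation to a family of
$2\times2$ Hermitian matrices, and then studies their entries to find an
eigenvalue above $1$. Both proofs reach the square by letting
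$a\rightarrow+\infty$, so that they provide no value of $a$.

We work directly on the square, and no operator is involved. The following
statement contains the theorem of \cite{DDL}.

\begin{theorem}\label{thmmain}
Let $a\ge3$ and let
\begin{equation}\label{data}
f(x)=2^{1/4}e^{-\pi(x-\frac a2)^{2}+i\pi ax},\qquad g(x)=f(-x),\qquad
\varepsilon=(2\pi a)^{-2}.
\end{equation}
Then the function $u=f+\varepsilon g\in\mathscr S(\R)$ satisfies
\begin{equation}\label{main}
\iint_{[0,a]^{2}}\W(u,u)(x,\xi)\,dx\,d\xi>\norm{u}_{L^{2}(\R)}^{2}.
\end{equation}
\end{theorem}

The proof is given in Section \ref{sec3}, and the idea is as follows. The
packet $f$ sits at the centre of the square and loses only an exponentially
small mass outside it. Adding $\varepsilon g$ costs about $\varepsilon^{2}$ in
the squared norm. It also creates an interference term midway between the two
packets, that is, at the corner $(0,0)$. This term oscillates, but the corner
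cuts it off and leaves a positive integral of order $\varepsilon a^{-2}$. For
$\varepsilon$ a suitable multiple of $a^{-2}$, the gain exceeds both losses.

The Wigner distribution of a sum of two Gaussians (a ``cat state'') is
classical, see e.g.\ \cite{NMTV}, and such sums serve as examples of quantum
backflow in \cite{YHHW}. The interference of two distant packets whose midpoint
stays bounded is central to the work of F.~Stra, E.~Svela and S.I.~Trapasso
\cite{SST} on the $L^{p}$ concentration of $\W(u,u)$. Weighing a cross term
against a quadratic cost is also the principle of \cite[Section 2.2]{DDL}. Our
contribution is to place the interference term at the corner. No result of
these papers is used below.

\section{Two Gaussians, elementary calculations}
We keep the notation \eqref{data} and we set
$$
h(x)=e^{-2\pi x^{2}+2i\pi ax}.
$$

\subsection{The Wigner distributions}
\begin{lem}\label{lemw}
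We have
\begin{align}
\W(f,f)(x,\xi)&=2e^{-2\pi\left((x-\frac a2)^{2}+(\xi-\frac a2)^{2}\right)},
\label{wff}\\
\W(g,g)(x,\xi)&=2e^{-2\pi\left((x+\frac a2)^{2}+(\xi+\frac a2)^{2}\right)},
\label{wgg}\\
\W(f,g)(x,\xi)&=2h(x)\overline{h(\xi)}.\label{wfg}
\end{align}
\end{lem}

\begin{proof}
Expanding the squares gives
\begin{align*}
f\bigl(x+\frac z2\bigr)\bar f\bigl(x-\frac z2\bigr)
&=\sqrt2\,e^{-2\pi(x-\frac a2)^{2}}\,e^{-\pi z^{2}/2+i\pi az},\\
f\bigl(x+\frac z2\bigr)\bar g\bigl(x-\frac z2\bigr)
&=\sqrt2\,h(x)\,e^{-\pi(z-a)^{2}/2}.
\end{align*}
Since $\int e^{-2i\pi z\xi}e^{-\pi z^{2}/2}dz=\sqrt2\,e^{-2\pi\xi^{2}}$,
taking the Fourier transform in $z$ yields \eqref{wff} and \eqref{wfg}.
Changing $a$ into $-a$ turns $f$ into $g$, and \eqref{wff} into \eqref{wgg}.
\end{proof}

\subsection{The contribution of the corner}
\begin{lem}\label{lemc}
For $a\ge3$, we have
$\displaystyle\Bigl\vert\int_{0}^{a}h(x)\,dx\Bigr\vert
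\ge\frac34\cdot\frac1{2\pi a}=\frac34\sqrt\varepsilon$.
\end{lem}

\begin{proof}
As $h'(x)=2\pi(ia-2x)h(x)$, an integration by parts gives
$$
2\pi\int_{0}^{a}h(x)\,dx=\int_{0}^{a}\frac{h'(x)}{ia-2x}\,dx
=\frac ia+\frac{h(a)}{ia-2a}-2\int_{0}^{a}\frac{h(x)}{(ia-2x)^{2}}\,dx.
$$
Using $\val{ia-2x}\ge a$ and
$\int_{0}^{+\infty}\val{h(x)}\,dx=\frac1{2\sqrt2}$, we get
\[
\Bigl\vert 2\pi a\int_{0}^{a}h(x)\,dx-i\Bigr\vert
\le e^{-2\pi a^{2}}+\frac1{a\sqrt2}<0.01+0.24=\frac14.\qedhere
\]
\end{proof}

\section{Proof of the main result, further comments}\label{sec3}

\subsection{Proof of Theorem \ref{thmmain}}
By sesquilinearity,
\begin{equation}\label{expand}
\W(u,u)=\W(f,f)+\varepsilon^{2}\W(g,g)+2\varepsilon\re\W(f,g).
\end{equation}
The first two terms are positive by Lemma \ref{lemw}. The square $[0,a]^{2}$
contains the disc with centre $(\frac a2,\frac a2)$ and radius $\frac a2$, on
which $\W(f,f)$ has integral
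$\int_{0}^{a/2}4\pi re^{-2\pi r^{2}}dr=1-e^{-\pi a^{2}/2}$. Hence \eqref{wfg}
and Lemma \ref{lemc} give
\begin{align*}
\iint_{[0,a]^{2}}\W(u,u)\,dx\,d\xi
&\ge1-e^{-\pi a^{2}/2}+4\varepsilon\Bigl\vert\int_{0}^{a}h(x)\,dx\Bigr\vert^{2}\\
&\ge1-e^{-\pi a^{2}/2}+\frac94\varepsilon^{2}.
\end{align*}
On the other hand, $\norm{f}_{L^{2}}=\norm{g}_{L^{2}}=1$,
$\int\val{fg}\,dx=e^{-\pi a^{2}/2}$ and $2\varepsilon\le1$, so that
$$
\norm{u}_{L^{2}}^{2}\le1+\varepsilon^{2}+e^{-\pi a^{2}/2}.
$$
Subtracting, we obtain
\begin{equation}\label{excess}
\iint_{[0,a]^{2}}\W(u,u)\,dx\,d\xi-\norm{u}_{L^{2}}^{2}
\ge\frac54\varepsilon^{2}-2e^{-\pi a^{2}/2}.
\end{equation}
To conclude, it is enough to know that
\begin{equation}\label{tail}
2e^{-\pi a^{2}/2}<\varepsilon^{2}=(2\pi a)^{-4}.
\end{equation}
This is obvious for large $a$, which already proves the theorem of \cite{DDL}.
It holds for all $a\ge3$, because $a^{4}e^{-\pi a^{2}/2}$ is decreasing on
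$[3,+\infty)$ and, at $a=3$, the inequalities $6\pi<20<e^{3}$ give
$2(6\pi)^{4}<e^{13}<e^{9\pi/2}$. \qed

\subsection{Further comments}
The same function is a counterexample for many other sets, such as the
quarter-plane and the triangle with vertices $(0,0)$, $(2a,0)$, $(0,2a)$.

\begin{pro}
Let $a$ and $u$ be as in Theorem \ref{thmmain}. For every measurable set $E$
with $[0,a]^{2}\subset E\subset\R_{+}\times\R_{+}$, we have
$\iint_{E}\W(u,u)\,dx\,d\xi>\norm{u}_{L^{2}(\R)}^{2}$.
\end{pro}

\begin{proof}
By \eqref{expand} and Lemma \ref{lemw}, we have
$\W(u,u)\ge-4\varepsilon e^{-2\pi(x^{2}+\xi^{2})}$ on $\R^{2}$. Since
$x^{2}+\xi^{2}>a^{2}$ on $E\setminus[0,a]^{2}$, we get from \eqref{tail}
$$
\iint_{E\setminus[0,a]^{2}}\W(u,u)\,dx\,d\xi
\ge-2\varepsilon e^{-2\pi a^{2}}>-\varepsilon^{3}>-\frac14\varepsilon^{2},
$$
whereas the right-hand side of \eqref{excess} is larger than
$\frac14\varepsilon^{2}$.
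\end{proof}

\begin{nb}\rm
The Wigner distribution of a tensor product is the tensor product of the Wigner
distributions. Thus $u\otimes\dots\otimes u$ violates \eqref{flandrin} on the
cube $[0,a]^{2n}$, for every $n\ge1$.
\end{nb}

Some lower bound on $a$ is needed in Theorem \ref{thmmain}: the Cauchy--Schwarz
inequality gives $\val{\W(v,v)}\le2\norm{v}_{L^{2}}^{2}$ for all
$v\in L^{2}(\R)$, so that no counterexample exists when $a\le1/\sqrt2$. We have
not tried to optimize the threshold $3$. Our argument does not give the best
constant for the quarter-plane, for which we refer to \cite{We,WB,Le}. It also
leaves untouched the question, raised in \cite{DDL}, whether \eqref{flandrin}
holds for all convex subsets of the plane up to a universal constant.

\begin{thebibliography}{9}

\bibitem{DDL} B.~Delourme, T.~Duyckaerts and N.~Lerner,
\emph{On integrals over a convex set of the Wigner distribution},
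J. Fourier Anal. Appl. \textbf{26} (2020), no.~1, article no.~6;
arXiv:1901.07262.

\bibitem{Fl} P.~Flandrin,
\emph{Maximum signal energy concentration in a time-frequency domain},
Proc. IEEE ICASSP (1988), vol.~4, 2176--2179.

\bibitem{Le} N.~Lerner,
\emph{Integrating the Wigner distribution on subsets of the phase space,
a survey}, Mem. Eur. Math. Soc., vol.~12, EMS Press, 2024; arXiv:2102.08090.

\bibitem{LO} E.H.~Lieb and Y.~Ostrover,
\emph{Localization of multidimensional Wigner distributions},
J. Math. Phys. \textbf{51} (2010), no.~10, 102101.

\bibitem{NMTV} F.~Nicacio, R.N.P.~Maia, F.~Toscano and R.O.~Vallejos,
\emph{Phase space structure of generalized Gaussian cat states},
arXiv:1002.2248.

\bibitem{SST} F.~Stra, E.~Svela and S.I.~Trapasso,
\emph{On the existence of optimizers for nonlinear time-frequency concentration
problems: the Wigner distribution},
J. Math. Pures Appl. \textbf{212} (2026), 103919; arXiv:2510.18683.

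\bibitem{We} R.F.~Werner,
\emph{Wigner quantisation of arrival time and oscillator phase},
J. Phys. A \textbf{21} (1988), 4565.

\bibitem{WB} J.G.~Wood and A.J.~Bracken,
\emph{Bounds on integrals of the Wigner function: the hyperbolic case},
J. Math. Phys. \textbf{46} (2005), no.~4, 042103.

\bibitem{YHHW} J.M.~Yearsley, J.J.~Halliwell, R.~Hartshorn and A.~Whitby,
\emph{Analytical examples, measurement models, and classical limit of quantum
backflow}, Phys. Rev. A \textbf{86} (2012), 042116.

\end{thebibliography}
\end{document}
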